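# Resurgence of the nonlinear Euler–Maclaurin formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin and Garoufalidis proved that the formal solution of $y(x+\epsilon)-y(x)=\epsilon f(x)$, the Euler–Maclaurin series, is resurgent when $f$ is. We prove resurgence in $\epsilon$ for every analytic system $y(x+\epsilon)-y(x)=\epsilon F(x,y,\epsilon)$ whose limiting solution is endlessly continuable within the domain of $F$. No assumption is made on the nature of the singularities. We also prove exact summation formulas for such systems. Applications include ordered matrix products, Runge–Kutta methods and the formal separatrix of the standard map.

## 1. Introduction

### Known results

For $\hat a=\sum a_j\epsilon^j$ put $\mathcal B\hat a(p)=\sum a_jp^j/j!$. The usual Borel transform is $\partial_p\mathcal B\hat a$.

The Euler–Maclaurin series of $f$ is the formal solution $\hat y$ of $y(x+\epsilon)-y(x)=\epsilon f(x)$, $y(0)=0$. The main theorem of Costin and Garoufalidis [CG, Theorem 2] states, for $x=1$, that
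$$
\partial_p^2\mathcal B\hat y(x)=\frac1{4\pi^2}\sum_{n\ne0}\frac1{n^2}\Big(f'\big(x+\tfrac p{2\pi in}\big)-f'\big(\tfrac p{2\pi in}\big)\Big).\tag{1}
$$
Hence $\hat y(1)$ is resurgent if $f$ is, with singularities in
$$\mathcal N=\{2\pi in\omega,\ 2\pi in(\omega-1): n\neq 0,\ \omega\text{ a singularity of }f'\}.$$
They also express the Riemann sums of $f$ exactly by Laplace integrals. Related linear results are in [MS] and [S1, §4.3].

For nonlinear equations with a small step, asymptotic expansions are classical [Gr], and analytic solutions with exponentially small ambiguity are constructed in [FS]. In separatrix splitting, resurgence has been proved for the *inner* equations, in their independent variable [GS, MSS].

For differential equations with a small parameter, Kamimoto and Sauzin [KS, §1] raise the question of endless continuability for nonlinear perturbations of $\epsilon\phi'=\lambda\phi+\epsilon f(x)$. Nikolaev [Ni] treats the quadratic equations of this type that come from Schrödinger operators.

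I know of no previous theorem on resurgence in the step size for general nonlinear systems, or even for general non-commuting linear systems.

### New results

Let $X$ be a connected, simply connected Riemann surface with a local biholomorphism $z\mapsto\underline z$ to $\mathbb C$ and a base point $o$ over $0$. Derivatives and translations $z+s$ refer to the coordinate $\underline z$. Paths are Lipschitz.

We call $X$ *endless, with singularities in* $\Omega\subset\mathbb C$, if for each $L$ there is a finite set $\Omega_L\subset\Omega$ such that every path of length at most $L$ that starts at $0$ and then avoids $\Omega_L$ lifts to $X$ from $o$. An example is the universal cover of $\mathbb C\setminus\Omega$, for $\Omega\not\ni0$ closed and discrete.

As in [KS], a series $\hat a$ is *resurgent, with singularities in* $\Gamma$, if $\mathcal B\hat a$ converges near $0$ and, for each $L$, continues analytically along every path of length at most $L$ that starts at $0$ and then avoids a certain finite set $\Gamma_L\subset\Gamma$.

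Consider the problem
$$
y(x+\epsilon)-y(x)=\epsilon F(x,y(x),\epsilon),\qquad B(y(x_1),\dots,y(x_s),\epsilon)=0,\tag{2}
$$
where $x_1,\dots,x_s\in X$ and $y,F,B$ take values in $\mathbb C^d$. We assume:

* $y_0:X\to\mathbb C^d$ is holomorphic, $F$ is holomorphic near $\{(x,y_0(x),0):x\in X\}$, and $y_0'=F(x,y_0,0)$.
* $B$ is holomorphic near $(y_0(x_1),\dots,y_0(x_s),0)$ and vanishes at that point.
* The matrix $\sum_j\partial_jB\cdot Y(x_j)$ is invertible there, where $Y'=F_y(x,y_0,0)Y$ and $Y(o)=I$.

The last two conditions always hold for the initial condition $y(o)=y_0(o)$. We write $\langle\cdots\rangle$ for the additive group generated by a set.

**Theorem A.** *Problem (2) has a unique formal solution $\hat y\in y_0+\epsilon\,\mathcal O(X)^d[[\epsilon]]$. If $X$ is endless with singularities in $\Omega$, then for every $x\in X$ the series $\hat y(x)$ is resurgent, with singularities in*
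$$\Gamma=2\pi i\,\langle\Omega,\underline x,\underline x_1,\dots,\underline x_s\rangle .$$
*The sets $\Gamma_L$ can be chosen independently of $d$, $F$, $B$ and $y_0$.*

The case $F=f(x)$ is the setting of [CG]. The definition of resurgence there also includes an exponential bound. In §7 we show that, in our generality, the set $\mathcal N$ is too small and exponential bounds can fail.

The next theorem connects the Borel transform with the actual iterates. Take the initial condition $y(0)=y_0(0)$ and put $G(x,p)=\partial_p\mathcal B\hat y(x)$. For $\epsilon=1/N$ define
$$y^{[0]}=y_0(0),\qquad y^{[k+1]}=y^{[k]}+\epsilon F(k\epsilon,y^{[k]},\epsilon).$$

**Theorem B.** *(a) Suppose $y_0$ is holomorphic near the rectangle $0\le\operatorname{Re}x\le1$, $|\operatorname{Im}x|\le L/2\pi$, and $F$ is holomorphic near its graph. Then $G$ is holomorphic near $[0,1]\times[0,L]$, and*
$$y^{[N]}=y_0(1)+\int_0^Le^{-Np}G(1,p)\,dp+O(e^{-LN}).$$

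*(b) Suppose the hypothesis of (a) holds for every $L$, together with one of the following.*

1. *For some complex neighbourhood $\mathcal U$ of $[0,1]$, $G$ is holomorphic near $\mathcal U\times[0,\infty)$ and $|G|\le Ce^{Cp}$ on that set.*
2. *For some $\eta>0$, $y_0$ is holomorphic for $-\eta<\operatorname{Re}x<1+\eta$. For these $x$ and for $|y-y_0(x)|,|\epsilon|<\eta$, $F$ is holomorphic and $|F|\le C(1+|x|)^{-1-\eta}$.*

*Then for all large integers $N$, with absolute convergence,*
$$y^{[N]}=y_0(1)+\int_0^\infty e^{-Np}G(1,p)\,dp .$$

By (1), condition 1 holds when $F=f(x)$ has exponential type in a strip $-\eta<\operatorname{Re}x<1+\eta$. We do not extend the explicit transseries that [CG] gives for singularities inside the strip.

The same method answers the question of Kamimoto and Sauzin in the following form.

**Theorem C.** *Let $X$ be endless with singularities in $\Omega$, let $\lambda\in\mathbb C^*$, and let $f$ be $\mathbb C^d$-valued and holomorphic near $X\times\{0\}\times\{0\}$. The unique solution $\hat\phi\in\epsilon\,\mathcal O(X)^d[[\epsilon]]$ of $\epsilon\phi'=\lambda\phi+\epsilon f(x,\phi,\epsilon)$ is resurgent at every $x\in X$, with singularities in $\lambda\langle\Omega,\underline x\rangle$.*

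### Method

We expand $\hat y$ over trees. The Borel transform of each term is a $k$-fold integral, which we continue by deforming its chain of integration. Such deformations are used for convolution products in [S2, KS]. Here the integration variables are coupled, and two further ideas are needed.

First, optimal transport gives a deformation that respects all the couplings and distorts volume by at most $C^kk^{\kappa k}$. The exponent $\kappa$ depends on the path but not on the equation.

Second, a normal form chosen *after* the path puts a factor $\epsilon^q$ at every node, with $q>\kappa$. The resulting gain of $1/(qk)!$ absorbs the distortion.

## 2. The formal solution and a normal form

At order $\epsilon^{j+1}$, $j\geq1$, the equation in (2) reads $y_j'=F_y(x,y_0,0)y_j+{}$terms determined by $y_0,\dots,y_{j-1}$. The boundary condition at order $\epsilon^j$ prescribes $\sum_i\partial_iB\cdot y_j(x_i)$. This determines $y_j\in\mathcal O(X)^d$ uniquely, and proves the first assertion of Theorem A.

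Fix a biholomorphism $\varphi$ from $X$ to the unit disc or to $\mathbb C$, with $\varphi(o)=0$. A *disc of $X$* is a relatively compact set $\{|\varphi|<R\}$. Every compact subset of $X$ lies in one.

Let $E_b$ denote evaluation at $b$. On formal series with holomorphic coefficients define
$$
R_0g(z)=\int_o^zg,\qquad R_n=\frac{\epsilon}{\epsilon\partial-2\pi in}=-\sum_{j\ge0}\Big(\frac\epsilon{2\pi in}\Big)^{j+1}\partial^j\quad(n\ne0),
$$
$$
\tau(t)=\frac1{e^t-1}-\frac1t,\qquad \mathcal T=\epsilon\,\tau(\epsilon\partial),\qquad \mathcal S=R_0+(1-E_o)\mathcal T .
$$
Then $u=\mathcal Sg$ is the unique formal solution of $u(z+\epsilon)-u(z)=\epsilon g$ with $u(o)=0$.

For an integer $n_0\geq1$, the function
$$\sum_j\beta_jt^j=\tau(t)-\sum_{0<|n|\le n_0}\frac1{t-2\pi in}$$
is holomorphic for $|t|<2\pi(n_0+1)$, and
$$
\mathcal S=R_0+(1-E_o)\Big(\sum_{0<|n|\le n_0}R_n+\sum_{j\ge0}\beta_j\epsilon^{j+1}\partial^j\Big).\tag{3}
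$$

Fix $x$ and let $P=\{o,x,x_1,\dots,x_s\}$. Write $u|_P$ for the tuple of values of $u$ on $P$.

**Lemma 1.** *Let $q\ge1$ and let $U\supset P$ be a disc of $X$. There are a bounded holomorphic map $H$, on the product of $U$ and a polydisc about $0$, and a convergent series $\Theta$, such that*
$$
\hat y(x)=\Theta(u|_P,\epsilon),\qquad u=\epsilon^q\,\mathcal S\big[H(\cdot,u,u|_P,\epsilon)\big]\tag{4}
$$
*for some $u\in\epsilon\,\mathcal O(U)^d[[\epsilon]]$.*

*Proof.* For small $\xi$, the solution $W_0(z,\xi)$ of $y'=F(z,y,0)$ with initial value $y_0(o)+\xi$ is holomorphic on a disc slightly larger than $U$. Solving linear equations as above, with zero initial values, gives $W=\sum_{j<q}\epsilon^jW_j(z,\xi)$ with
$$W(z+\epsilon,\xi,\epsilon)-W(z,\xi,\epsilon)-\epsilon F(z,W(z,\xi,\epsilon),\epsilon)=O(\epsilon^{q+1}).$$
The matrix $\partial_\xi W(z,0,0)=Y(z)$ is invertible. By the implicit function theorem, uniformly on $\overline U$, the equation
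$$W(z+\epsilon,\xi',\epsilon)=W(z,\xi,\epsilon)+\epsilon F(z,W(z,\xi,\epsilon),\epsilon)$$
has the solution $\xi'=\xi+\epsilon^{q+1}H_0(z,\xi,\epsilon)$, with $H_0$ holomorphic.

Write $\hat y(z)=W(z,\xi(z),\epsilon)$ with $\xi\in\epsilon\,\mathcal O(U)^d[[\epsilon]]$, and put $u=\xi-\xi(o)$. Then
$$u=\epsilon^q\mathcal S\big[H_0(\cdot,\xi(o)+u,\epsilon)\big].$$
By nondegeneracy, the boundary condition expresses $\xi(o)$ as a convergent series in $(u|_P,\epsilon)$ without constant term. Substituting this series gives (4). ∎

## 3. Two transport lemmas

Let $S\subset\mathbb C$ be finite and nonempty. Choose $0<\Delta\le1$ so that distinct points of $S$ are at least $\Delta$ apart.

Let $\mathcal M$ be the group of finite integer combinations of Dirac masses on $\mathbb C$ with total mass $0$. Let $\Lambda\subset\mathcal M$ consist of those supported in $S$. Put
$$
\|\mu\|=\sup\{\mu(\phi):\ \phi:\mathbb C\to\mathbb R\text{ is 1-Lipschitz}\},\qquad \rho(\mu)=\min_{\lambda\in\Lambda}\|\mu-\lambda\|.
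$$
The test functions $\pm(\Delta-|z-a|)_+$ show that $\|\lambda\|\ge\Delta|\lambda(\{a\})|$ for $\lambda\in\Lambda$ and $a\in S$. Thus bounded subsets of $\Lambda$ are finite, and distinct elements of $\Lambda$ are at least $\Delta$ apart. Also $|\mu(\mathrm{id})|\le\|\mu\|$, where $\mathrm{id}(z)=z$.

**Lemma 2.** *For each $\mu\in\mathcal M$ there is a real 1-Lipschitz function $\phi$ with $\phi|_S=0$, $|\phi|\le\rho(\mu)$ and $\mu(\phi)=\rho(\mu)$.*

*Proof.* Write $\mu=\sum_j(\delta_{a_j}-\delta_{b_j})$ and consider the pseudometric
$$d_S(a,b)=\min\{|a-b|,\ \operatorname{dist}(a,S)+\operatorname{dist}(b,S)\}.$$
By Birkhoff's theorem, some optimal transport between these unit masses is a permutation. After reordering the $b_j$, Kantorovich–Rubinstein duality [Vi] gives a function $\phi_0$ on $\mathbb C$, 1-Lipschitz for $d_S$, with
$$\phi_0(a_j)-\phi_0(b_j)=d_S(a_j,b_j)\quad\text{for all } j.$$
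It is constant on $S$, and we take that constant to be $0$.

For every $\lambda\in\Lambda$ we have $\mu(\phi_0)=(\mu-\lambda)(\phi_0)\le\|\mu-\lambda\|$. Conversely, for each $j$ with $d_S(a_j,b_j)<|a_j-b_j|$, choose points $a_j',b_j'\in S$ nearest to $a_j,b_j$. The sum $\lambda=\sum(\delta_{a_j'}-\delta_{b_j'})$ over these $j$ satisfies $\|\mu-\lambda\|\le\sum_j d_S(a_j,b_j)$. Hence $\mu(\phi_0)=\rho(\mu)$.

The set $E=\bigcup_j[\phi_0(b_j),\phi_0(a_j)]$ has measure at most $\rho(\mu)$. The function $\phi(z)=\int_0^{\phi_0(z)}1_E$ has all the required properties. ∎

**Lemma 3.** *Let $\mu_0,\dots,\mu_J\in\mathcal M$ with $\|\mu_0\|\le1$. Let $|h_j|\le\Delta/32$ and $\sum|h_j|\le L$. Suppose that for $j<J$ we have $\rho(\mu_j)>0$ and*
$$
\|\mu_{j+1}-\lambda\|\le\Big(1+\frac{2|h_j|}{\rho(\mu_j)}\Big)\|\mu_j-\lambda\|\qquad\text{for all }\lambda\in\Lambda.\tag{5}
$$
*Then $\|\mu_j\|\le M:=2^{32L/\Delta+2}$ for all $j$.*

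The bound does not depend on how small the $\rho(\mu_j)$ are. This is what will make the singular set finite.

*Proof.* Group the steps into at most $32L/\Delta+1$ consecutive blocks, each with $\sum|h_j|\le\Delta/16$. Consider a block whose first measure has norm $A$.

Let $i$ be the first index in the block with $\rho(\mu_i)\le\Delta/4$. Up to that index, or throughout the block if there is none, (5) with $\lambda=0$ gives $\|\mu_j\|\le e^{1/2}A\le 2A$.

Let $\lambda$ be nearest to $\mu_i$. If $\lambda$ is nearest to $\mu_j$, then (5) gives $\|\mu_{j+1}-\lambda\|\le\|\mu_j-\lambda\|+2|h_j|$. By induction, for the rest of the block we have $\|\mu_j-\lambda\|\le3\Delta/8<\Delta/2$, and $\lambda$ remains nearest. Therefore
$$\|\mu_j\|\le2A+\Delta/4+3\Delta/8\le2A+1 .$$
So $1+\|\mu_j\|$ at most doubles in each block. ∎

## 4. Analytic continuation of diagrams

In §§4–5 we put $p=2\pi i\zeta$ and regard Borel transforms as functions of $\zeta$. We use the maximum norm on $\mathbb C^k$.

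A *diagram* has vertices $v=1,\dots,k$. Each vertex carries an integer $n_v$, a function $a_v$ holomorphic on a disc of $X$ containing $P$, and a parent $v^-\in P\cup\{1,\dots,v-1\}$. The *value* of the diagram is
$$
I=\prod_{v:\ v^-\in P}g_v(v^-)\in\mathbb C[[\epsilon]],\qquad\text{where}\quad g_v=R_{n_v}\Big(a_v\prod_{w:\ w^-=v}g_w\Big).
$$
The $R_n$ are $\mathbb C[[\epsilon]]$-linear. So consider any expression built from functions, products, the $R_n$ and the $E_b$ with $b\in P$, and ending with an evaluation. It is a product of function values on $P$ and the value of a diagram, which has one vertex for each occurrence of an $R_n$.

### An integral formula

Put $t\cdot z=\varphi^{-1}(t\varphi(z))$ and
$$Q=\Big\{t\in[0,1]^k:\ \sum_{n_v\ne0}t_v\le1\Big\}.$$
With the convention $z_b=b$ for $b\in P$, define $\mathbf c^\zeta:Q\to X^k$, $t\mapsto(z_v)$, by
$$
z_v=z_{v^-}+\zeta t_v/n_v\quad(n_v\ne0),\qquad z_v=t_v\cdot z_{v^-}\quad(n_v=0).
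$$

Let $K$ be the closure of a disc of $X$ containing $P$. In the coordinate $\varphi$, translation by a small $s$ moves points of $K$ by at most $C|s|$ and has derivative at most $1+C|s|$ in modulus. The maps $z\mapsto t\cdot z$ are contractions in that coordinate. The translations used in $\mathbf c^\zeta$ have total size at most $|\zeta|$.

Hence there are constants $0<r_0\le1$ and $C_0$, independent of the diagram, such that for $|\zeta|\le r_0$
$$
\mathbf c^\zeta(Q)\subset K^k,\qquad|\partial\underline z_v/\partial t_w|\le C_0 .\tag{6}
$$

Let $\varpi=\prod_v a_v(z_v)\,d\underline z_1\wedge\dots\wedge d\underline z_k$. We claim that for small $\zeta$
$$
\mathcal BI(\zeta)=\pm\int_Q(\mathbf c^\zeta)^*\varpi .\tag{7}
$$
Let $k'$ be the number of nonzero labels $n_v$. In the definition of $I$, replace each $R_{n_v}$ with $n_v\ne0$ by the operator $g\mapsto-n_v^{-1}g(\cdot+s_v/n_v)$. This gives a holomorphic germ $A(s)$ in $k'$ variables.

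The series $I$ arises from the Taylor series of $A$ by the substitutions $s_v^j/j!\mapsto(\epsilon/2\pi i)^{j+1}$. Dirichlet's integral over the $k'$-simplex,
$$\int\prod_v \frac{t_v^{j_v}}{j_v!}\,dt=\frac1{(k'+\sum j_v)!},$$
therefore gives $\mathcal BI=\zeta^{k'}\int A(\zeta t)\,dt$. Now write each $R_0$ as an integral along $t\mapsto t\cdot z$. Since the matrix $(\partial\underline z_v/\partial t_w)$ is triangular, the result is (7).

### The main estimate

Let $\gamma$ be a path from $0$ of length at most $L$. A *chain of discs* along $\gamma$ consists of $D_*=\{|\zeta|<r_0\}$ and discs $D_0,\dots,D_J$ of radius at most $1$, centred at successive points $\zeta_0,\dots,\zeta_J$ of $\gamma$. The initial arc up to $\zeta_0$ must lie in $D_*$, the arc from $\zeta_j$ to $\zeta_{j+1}$ must lie in $D_j$, and $\zeta_J$ is the endpoint.

If $\mathcal B\hat a$ continues through these discs, let $\|\hat a\|_\gamma$ be its supremum on them. Multiplication by $\epsilon$ corresponds to $2\pi i\int_0^\zeta$. Integrating along the polygons $0,\zeta_0,\dots,\zeta_j,\zeta$ gives
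$$
\|\epsilon^m\hat a\|_\gamma\le\frac{\ell^m}{m!}\|\hat a\|_\gamma,\qquad\ell=2\pi(L+1).\tag{8}
$$

**Proposition 4.** *Let $X$ be endless and $L>0$. There is a finite set $\Sigma\subset\langle\Omega,\underline P\rangle$ with the following property.*

*For each path $\gamma$ of length at most $L$ that starts at $0$ and then avoids $\Sigma$, there are a chain of discs, a compact set $K'\supset K$ and an integer $\kappa$ such that*
$$
\|I\|_\gamma\le C^k\,k^{\kappa k}\prod_v\sup_{K'}|a_v| \tag{9}
$$
*for every diagram with $|n_v|\le n_0$ whose functions are holomorphic on a disc containing $K'$.*

*The constant $C$ may depend on $n_0$ but not on the diagram. The chain, $K'$ and $\kappa$ depend on neither.*

*Proof.* **Step 1: choices independent of the diagram.** Choose $R$ so that each point of $K$ can be joined to $o$ by a path of length less than $R$. Put $S=\Omega_{R+3L+3}\cup\underline P$.

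Every path in $\mathbb C\setminus S$ of length at most $3L+3$ lifts from any $z\in K$ above its initial point. Indeed, perturb a path from $o$ to $z$ so that after departure it avoids the discrete preimage of $S$, and concatenate.

Use the notation of §3 for this $S$, and set
$$\Sigma=\{\lambda(\mathrm{id}):\lambda\in\Lambda,\ \|\lambda\|\le2M\}.$$

Given $\gamma$, choose $\zeta_0\ne0$ on an initial arc contained in $D_*$. Choose $0<\delta\le1$ such that the rest of $\gamma$ has distance at least $\delta$ from $\Sigma$. Put $h_*=\min(\delta/4,\Delta/32)$. Divide the rest of $\gamma$ at points $\zeta_j$ into $J$ arcs of length less than $h_*$. Let $h_j=\zeta_{j+1}-\zeta_j$, and give each $D_j$ the radius $h_*$.

Consider all pairs consisting of a point $z\in K$ and a polygon $w_0=\underline z,w_1,\dots,w_{J+1}$ such that
$$
|w_{j+1}-w_j|\le\tfrac12\operatorname{dist}(w_j,S),\qquad\sum_j|w_{j+1}-w_j|\le3L+3.\tag{10}
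$$
Such a polygon is constant or avoids $S$, so it lifts from $z$. These pairs form a compact set, and the endpoint of the lift depends continuously on the pair. Let $K'$ be the compact set of these endpoints.

By (6) and (7), the bound (9) holds on $D_*$. If all $n_v$ vanish, then $\mathcal BI$ is constant and we are done. Assume from now on that some $n_v\ne0$.

**Step 2: a vector field.** For $\mathbf w\in\mathbb C^k$, with $w_b=\underline b$ for $b\in P$, put
$$
\mu_{\mathbf w}=\sum_vn_v(\delta_{w_v}-\delta_{w_{v^-}}),\qquad\Phi(\mathbf w)=\mu_{\mathbf w}(\mathrm{id}),\qquad Z=\{\mathbf w:\delta\le\rho(\mu_{\mathbf w})\le M\}.
$$
The function $\Phi$ is affine. We construct real functions $\psi_{\mathbf w}$ on $\mathbb C$, for $\mathbf w\in Z$, with
$$
\psi_{\mathbf w}|_S=0,\qquad\mu_{\mathbf w}(\psi_{\mathbf w})=1,\qquad|\psi_{\mathbf w}|\le3,\qquad\operatorname{Lip}\psi_{\mathbf w}\le2/\rho(\mu_{\mathbf w}),\tag{11}
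$$
such that $V(\mathbf w)=(\psi_{\mathbf w}(w_v))_{v}$ is $Ck^3$-Lipschitz on $Z$.

The map $\mathbf w\mapsto\mu_{\mathbf w}$ is $2n_0k$-Lipschitz, and $\mu_{\mathbf w}$ has total variation at most $2n_0k$. Take the cubic grid of mesh $\theta=\delta/(16n_0k)$ in $\mathbb R^{2k}$. Let $(\chi_{\mathbf g})$ be its partition of unity by products of piecewise linear hat functions. Then
$$\sum_{\mathbf g}|\chi_{\mathbf g}(\mathbf w)-\chi_{\mathbf g}(\mathbf w')|\le\frac{4k}\theta|\mathbf w-\mathbf w'|,$$
and $\chi_{\mathbf g}(\mathbf w)\ne0$ implies $\|\mu_{\mathbf w}-\mu_{\mathbf g}\|\le\delta/4$.

Let $\phi^{\mathbf g}$ be given by Lemma 2 for $\mu_{\mathbf g}$, and put $\phi_{\mathbf w}=\sum_{\mathbf g}\chi_{\mathbf g}(\mathbf w)\phi^{\mathbf g}$. This function is 1-Lipschitz and vanishes on $S$. For $\mathbf w\in Z$ and $\rho=\rho(\mu_{\mathbf w})$ we have
$$\mu_{\mathbf w}(\phi_{\mathbf w})\ge\rho-\delta/2\ge\rho/2,\qquad|\phi_{\mathbf w}|\le\rho+\delta/4\le5\rho/4 .$$
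Hence $\psi_{\mathbf w}=\phi_{\mathbf w}/\mu_{\mathbf w}(\phi_{\mathbf w})$ satisfies (11).

For $\mathbf w,\mathbf w'\in Z$, all the $\phi^{\mathbf g}$ involved are bounded by $M+1$. Thus $\sup|\phi_{\mathbf w}-\phi_{\mathbf w'}|\le Ck^2|\mathbf w-\mathbf w'|$. So the denominator $\mu_{\mathbf w}(\phi_{\mathbf w})$ is $Ck^3$-Lipschitz on $Z$. It is at least $\delta/2$, and the bound for $V$ follows.

The move $\mathbf w\mapsto\mathbf w'=\mathbf w+hV(\mathbf w)$ applies the *same* map $T=\mathrm{id}+h\psi_{\mathbf w}$ to every coordinate, and $T$ fixes $S$ pointwise. This has four consequences.

* (i) Every relation $w_v=w_{v^-}$ or $w_v=0$ is preserved.
* (ii) $\mu_{\mathbf w'}=T_*\mu_{\mathbf w}$, so $\Phi(\mathbf w')=\Phi(\mathbf w)+h$.
* (iii) For $\lambda\in\Lambda$ we have $\mu_{\mathbf w'}-\lambda=T_*(\mu_{\mathbf w}-\lambda)$. Since $\operatorname{Lip}T\le1+2|h|/\rho$, the move satisfies (5).
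* (iv) If $|h|\le h_*$, then $|w_v'-w_v|\le\min\{3|h|,\frac12\operatorname{dist}(w_v,S)\}$.

**Step 3: deforming the chain.** Let $Q_1$ be the face of $Q$ on which $\sum_{n_v\ne0}t_v=1$. On each facet of $Q_1$, the maps $\mathbf c^\zeta$ satisfy a fixed relation $\underline z_v=\underline z_{v^-}$ or $\underline z_v=0$.

Call a continuous map $\mathbf c:Q_1\to X^k$ *admissible over $\zeta$* if $\underline{\mathbf c}$ is Lipschitz, satisfies these relations on the facets, and satisfies $\Phi\circ\underline{\mathbf c}=\zeta$. The restriction of $\mathbf c^\zeta$ to $Q_1$ is admissible over $\zeta$.

Define
$$\mathbf c_0=\mathbf c^{\zeta_0}|_{Q_1},\qquad\mathbf c_{j,h}=\mathbf c_j+hV(\underline{\mathbf c}_j)\quad(|h|<h_*),\qquad\mathbf c_{j+1}=\mathbf c_{j,h_j}.$$
We check by induction that $\underline{\mathbf c}_j(t)\in Z$, so that these definitions make sense.

Let $\mu_j$ be the measure attached to $\underline{\mathbf c}_j(t)$. We have $\|\mu_0\|\le|\zeta_0|\le1$. If the previous configurations lie in $Z$, then (iii) and Lemma 3 give $\|\mu_j\|\le M$. A nearest $\lambda\in\Lambda$ then has $\|\lambda\|\le2M$, so $\lambda(\mathrm{id})\in\Sigma$. By (ii),
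$$\delta\le|\zeta_j-\lambda(\mathrm{id})|\le\|\mu_j-\lambda\|=\rho(\mu_j)\le M .$$
This completes the induction.

By (iv), each coordinate follows a polygon satisfying (10). So the translations exist on $X$, and $\mathbf c_{j,h}(Q_1)\subset(K')^k$. By (i) and (ii), $\mathbf c_{j,h}$ is admissible over $\zeta_j+h$. By (6) and Step 2,
$$
\operatorname{Lip}\underline{\mathbf c}_{j,h}\le C_0k(1+Ck^3)^{J+1}\le C'k^{3J+4}.\tag{12}
$$

**Step 4: continuation.** Let $v$ be the largest index with $n_v\ne0$. The coefficient of $w_v$ in $\Phi$ is $n_v$. Let $\varpi'$ be the contraction of $\varpi$ with $n_v^{-1}\partial/\partial\underline z_v$, so that $\varpi=d\Phi\wedge\varpi'$.

Scaling all the $t_v$ with $n_v\ne0$ by a common factor has the same effect on $\mathbf c^\zeta$ as scaling $\zeta$. Slicing $Q$ accordingly in (7) gives
$$\partial_\zeta\mathcal BI=\pm g_*(\zeta),\qquad g_*(\zeta)=\int_{Q_1}(\mathbf c^\zeta)^*\varpi' .$$
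On $D_j$ define
$$g_j(\zeta_j+h)=\int_{Q_1}\mathbf c_{j,h}^*\varpi'.$$
The integrand is bounded and holomorphic in $h$, so $g_j$ is holomorphic.

We show that $g_j=g_{j+1}$ near $\zeta_{j+1}$. For small $h$, the maps $\mathbf c_{j,h_j+h}$ and $\mathbf c_{j+1,h}$ are uniformly close to $\mathbf c_{j+1}$, and both are admissible over $\zeta_{j+1}+h$. The straight homotopy between them, taken in the coordinates $\underline z_v$, consists of admissible maps. Apply Stokes' theorem to this Lipschitz homotopy.

* The holomorphic $k$-form $d\varpi'$ pulls back to zero, because a fibre of $\Phi$ has complex dimension $k-1$.
* Over a facet of $Q_1$, the homotopy lies in the intersection of that fibre with the hyperplane of the facet relation. By (i) and (ii), $\Phi$ is nonconstant on this hyperplane. The intersection therefore has complex dimension $k-2$, and $\varpi'$ vanishes on it.

So the two integrals agree. The same argument, applied to $\mathbf c^{\zeta_0+h}$ and $\mathbf c_{0,h}$, gives $g_*=g_0$ near $\zeta_0$. Thus the $g_j$ continue $g_*$ along the chain.

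Finally, parametrize $Q_1$ by $k-1$ of its coordinates and expand the determinant. By (12),
$$|g_j|\le k!\,(2C'k^{3J+4})^k\prod_v\sup_{K'}|a_v| .$$
One integration gives (9) with $\kappa=3J+5$. ∎

## 5. Proofs of Theorems A and C

*Proof of Theorem A.* Fix $L$ and a path $\gamma$ as in Proposition 4. This fixes the chain of discs, $K'$ and $\kappa$. We then choose, in this order:

1. a disc $U$ of $X$ and $0<r\le1$ such that $z+s\in U$ for all $z\in K'$ and $|s|\le r$;
2. an integer $n_0>\ell/(\pi r)$, so that $\beta:=\sum_j|\beta_j|(2\ell/r)^j$ is finite;
3. the normal form (4) with $q=\kappa+1$.

Besides $z$ and $\epsilon$, the map $H$ has $\nu=d(1+|P|)$ scalar arguments. Choose $A\geq 1$ so that each Taylor coefficient of $H$ or $\Theta$, of multi-degree $\alpha$ in these arguments and degree $l$ in $\epsilon$, is bounded on $U$ by $A^{1+|\alpha|+l}$.

**Trees.** Iterating (4) expresses each component of $\hat y(x)$ as a sum over plane rooted trees. The root carries a Taylor coefficient of $\Theta$ and a power $\epsilon^{l_0}$. Each of the other $m$ nodes carries $\epsilon^{q+l_i}\mathcal S$, applied to a Taylor coefficient of $H$ times the contributions of its children. Each such node is labelled by the one of the $\nu$ arguments that it replaces, and this label may call for an evaluation on $P$.

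There are at most $(4\nu)^m$ labelled trees. The multi-degrees are determined by the labels, and $\sum|\alpha|=m$. So the product of the coefficient bounds is $A^{2m+1+\sum l_i}$.

Now expand each $\mathcal S$ by (3). At a node we choose either one of the $4n_0+1$ operators $R_0$, $R_n$, $-E_oR_n$, or, for some $j\ge0$, one of
$$\beta_j\epsilon^{j+1}\partial^j,\qquad-\beta_j\epsilon^{j+1}E_o\partial^j.$$
Only finitely many of the resulting terms contribute to each power of $\epsilon$.

**Derivatives.** Suppose a term contains $D$ derivatives in total. Carry them out one at a time, innermost first. Use the product rule, $\partial R_n=R_n\partial$ for $n\ne0$, $\partial R_0=1$ and $\partial E_b=0$. Each resulting summand either differentiates one coefficient or deletes one $R_0$.

Give the weight $\prod_i j_i!\,r^{-j_i}$ to an expression whose $i$th coefficient has been differentiated $j_i$ times. This is the factor in Cauchy's estimate on $K'$. After $D'$ derivatives, the next one multiplies the total weight by at most
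$$\sum_{i=1}^m\frac{j_i+1}r+m\le\frac{2m+D'}r .$$
The final total weight is therefore at most
$$r^{-D}(2m)(2m+1)\cdots(2m+D-1)\le4^m(2/r)^DD!.$$
Apart from its explicit power of $\epsilon$ and its factors $\pm\beta_j$, each final expression is a product of function values on $P$ and the value of a diagram with at most $m$ vertices.

**Summation.** Apply (8), (9) and the inequality $(a+b)!\ge a!\,b!$. The factor $D!$ is cancelled by the power $\epsilon^D$ that accompanies the derivatives. The sum over each $l_i$ contributes $e^{A\ell}$. So the norms $\|\cdot\|_\gamma$ of all the terms add up to at most
$$
\sum_{m\ge0}(16\nu C)^mA^{2m+1}e^{(m+1)A\ell}\,(4n_0+1+2\ell\beta)^m\;\frac{m^{\kappa m}\,\ell^{qm}}{(qm)!}.\tag{13}
$$
This sum is finite because $q>\kappa$.

The Borel transforms of the terms thus have a uniformly convergent sum on every disc of the chain. On $D_*$ the Taylor series of that sum is $\mathcal B\hat y(x)$. Hence $\mathcal B\hat y(x)$ converges and continues along $\gamma$. Returning to the variable $p$, we may take $\Gamma_{2\pi L}=2\pi i\Sigma$. ∎

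*Proof of Theorem C.* Existence and uniqueness of $\hat\phi$ follow by comparing powers of $\epsilon$. Rescale the coordinate so that $\lambda=2\pi i$, and take $P=\{o,x\}$.

Given $U$ and $q$, let $\phi_*$ be the truncation of $\hat\phi$ after order $\epsilon^{2q}$. Let $Y_*$ solve $Y_*'=f_\phi(z,\phi_*,\epsilon)Y_*$ with $Y_*(o)=I$. It is holomorphic and invertible near $\overline U\times\{0\}$.

Substitute $\hat\phi=\phi_*+\epsilon^qY_*u$. The term of $f$ that is linear in $u$ cancels. The residual of $\phi_*$ and the remaining nonlinear terms are divisible by $\epsilon^{2q+1}$. Hence
$$\epsilon u'-2\pi iu=\epsilon^{q+1}H(z,u,\epsilon)$$
with $H$ holomorphic, that is, $u=\epsilon^qR_1[H(\cdot,u,\epsilon)]$. This is (4) with $R_1$ in place of $\mathcal S$, so the tree expansion is again dominated by (13). ∎

## 6. Proof of Theorem B

**Holomorphy of $G$.** Take for $X$ a small convex neighbourhood of the rectangle, and for $K'$ a smaller compact convex neighbourhood. In (7) we may use the straight paths $t\cdot z=tz$.

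With $P=\{0,x\}$, every coordinate of $\mathbf c^\zeta$ then has the form $sx+s'\zeta$ with $0\le s\le1$ and $-1\le s'\le1$. So it lies in $K'$ when $(x,p)$ is in a small convex neighbourhood of $[0,1]\times[0,L]$. The Jacobian is triangular with bounded diagonal. On that neighbourhood, therefore, (7) is holomorphic in $(x,p)$ and satisfies (9) with $\kappa=0$.

For the initial value problem, the map $H$ of Lemma 1 does not depend on $x$, and $\Theta=W(x,u(x),\epsilon)$ is holomorphic in $x$. The summation of §5 is thus uniform in $x$. This proves that $G$ is holomorphic near $[0,1]\times[0,L]$.

**Part (a), and part (b) under condition 1.** For small $\epsilon>0$ put
$$w(x)=\int_0^Le^{-p/\epsilon}G(x,p)\,dp,\qquad \tilde y=y_0+w.$$
For $x\in[0,1]$ consider the residual
$$
\mathcal E=\frac{\tilde y(x+\epsilon)-\tilde y(x)}\epsilon-F(x,\tilde y,\epsilon)=\sum_{j\ge1}\frac{\epsilon^{j-1}}{j!}\partial^j\tilde y-\sum_{\alpha,l}F_{\alpha l}(x)\,w^\alpha\epsilon^l ,
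$$
where the $F_{\alpha l}$ are the Taylor coefficients of $F$ at $(x,y_0(x),0)$.

The terms $y_0'$ and $F_{00}$ cancel. Every other term is a coefficient times a product of $n\ge1$ Laplace transforms of bounded functions, namely of $1$ or of components of $1_{[0,L]}\partial_x^jG$. By Cauchy's estimates, the corresponding $n$-fold convolutions, with their coefficients, have total size at most $C^np^{n-1}/(n-1)!$. So $\mathcal E$ is the Laplace transform of a function bounded by $Ce^{Cp}$.

On $[0,L]$ the cutoffs have no effect, and this function is analytic. Its Taylor series is the Borel transform of the formal residual, which is zero. It therefore vanishes on $[0,L]$, and $\mathcal E=O(e^{-L/\epsilon})$.

The errors $e_k=|y^{[k]}-\tilde y(k\epsilon)|$ satisfy $e_0=0$ and, as long as they are small,
$$e_{k+1}\le(1+C\epsilon)e_k+C\epsilon e^{-L/\epsilon}.$$
Induction gives $e_N=O(e^{-LN})$, which proves (a). Under condition 1 the same argument applies with $L=\infty$. It gives $\mathcal E=0$, and so $e_N=0$.

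**Part (b) under condition 2.** Let $H^2$ be the Hardy space of the strip $|\operatorname{Re}x-\frac12|<\frac{1+\eta}2$. By the Paley–Wiener theorem, its elements are the functions
$$g(x)=\int_{\mathbb R}\tilde g(\xi)e^{\xi(x-1/2)}\,d\xi\qquad\text{with}\quad e^{(1+\eta)|\xi|/2}\tilde g\in L^2.$$
Put $\mathcal H=\{g:g,g'\in H^2\}$ and $\mathcal A=\{u\text{ bounded}:u'\in H^2\}$. Then $\mathcal A$ is a Banach algebra, and $\mathcal H\subset\mathcal A$ continuously.

If $a$ is holomorphic and $|a|+|a'|\le(1+|x|)^{-1-\eta}$, then $u\mapsto au$ is bounded from $\mathcal A$ to $\mathcal H$, and $u\mapsto R_0(au)$ is bounded on $\mathcal A$. Put $\mathcal F(u,\epsilon)=F(\cdot,y_0+u,\epsilon)$. Taylor expansion and Cauchy's estimates show that $\mathcal F$ and $R_0\mathcal F$ are holomorphic near $0\in\mathcal A^d\times\mathbb C$, with values in $\mathcal H^d$ and $\mathcal A^d$ respectively.

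For complex $N=1/\epsilon$ with $\operatorname{Re}N\ge1$, let $\mathcal T_\epsilon$ be the operator that multiplies $\tilde g$ by $\epsilon\tau(\epsilon\xi)$. If $|\epsilon\xi|\le1$, this multiplier is $O(|\epsilon|)$. Otherwise $|\operatorname{Re}\epsilon\xi|\ge|\epsilon|\operatorname{Re}N$, and so $|e^{\epsilon\xi}-1|\ge\frac12|\epsilon|\operatorname{Re}N$. In both cases
$$
|\epsilon\tau(\epsilon\xi)|\le C\min\{1/\operatorname{Re}N,\ |\epsilon|(1+|\xi|)\}.\tag{14}
$$

Let $A_0=F_y(\cdot,y_0,0)$. The matrices $Y^{\pm1}$ are bounded on the strip. So $1-R_0A_0$ has the bounded inverse $g\mapsto g+YR_0(Y^{-1}A_0g)$ on $\mathcal A^d$. Consider the equation
$$
u=(1-R_0A_0)^{-1}\Big[R_0\big(\mathcal F(u,\epsilon)-\mathcal F(0,0)-A_0u\big)+(1-E_0)\mathcal T_\epsilon\mathcal F(u,\epsilon)\Big].
$$
By (14), for $\operatorname{Re}N>N_0$ with $N_0$ large, the right side is $\frac12$-Lipschitz in $u$ on a small fixed ball. At $u=0$ it is $O(|\epsilon|)$, since $\partial\mathcal F(0,\epsilon)$ is bounded in $\mathcal H^d$. Hence there is a solution $u_N=O(1/|N|)$, holomorphic in $N$.

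The function $y=y_0+u_N$ satisfies
$$y=y_0(0)+\big(R_0+(1-E_0)\mathcal T_\epsilon\big)\mathcal F(u_N,\epsilon).$$
The identity $(e^{\epsilon\xi}-1)(\xi^{-1}+\epsilon\tau(\epsilon\xi))=\epsilon$ shows that $y$ solves the difference equation. Thus $y^{[N]}=y_0(1)+u_N(1)$ for large integers $N$.

By the Paley–Wiener theorem for a half-plane,
$$u_N(1)=\int_0^\infty e^{-Np}\tilde G(p)\,dp\qquad\text{with}\quad e^{-N_0p}\tilde G\in L^2.$$
Fix $L$ and put $h(t)=\tilde G(L-t)-G(1,L-t)$. By part (a), the moments $\int_0^Le^{Nt}h(t)\,dt$ are bounded over the positive integers $N$.

The theorem on bounded moments [Mi] says that a continuous function on $[0,L]$ with this property vanishes. After integrating by parts we can apply it to $\int_t^Lh$, and so $h=0$ almost everywhere. Since $L$ is arbitrary, $\tilde G=G(1,\cdot)$ almost everywhere. ∎

## 7. Applications and examples

**Products and numerical methods.** Theorem A applies directly in the following cases.

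* Ordered products $\prod_k(I+\epsilon A(k\epsilon))$, for any matrix $A$ holomorphic on an endless surface. These include nested Riemann sums of every depth.
* The scalar equation $y(x+\epsilon)=a(x,\epsilon)y(x)$, with $a$ holomorphic and nonzero near $X\times\{0\}$. Here one applies the theorem to $\epsilon\log y$. An extension to $\epsilon$-dependent $a$ was announced in [CG, Remark 4.2].
* Any consistent Runge–Kutta method for a polynomial differential equation, along a meromorphic solution. Examples are all solutions of the first and second Painlevé equations.

**The standard map.** The formal separatrix of the standard map (see [Ge]) is the formal solution of
$$\vartheta(x+\epsilon)-2\vartheta(x)+\vartheta(x-\epsilon)=4\sinh^2(\epsilon/2)\sin\vartheta(x)$$
with leading term $4\arctan e^x$, with coefficients that are $2\pi i$-periodic in $\operatorname{Re}x<0$, and with $\vartheta(0)=\pi$. Its coefficients are holomorphic on the universal cover $X$ of $\mathbb C\setminus i\pi(\frac12+\mathbb Z)$.

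**Corollary 5.** *At each $x\in X$ the formal separatrix is resurgent in $\epsilon$, with singularities in $\pi^2\mathbb Z+2\pi i\underline x\,\mathbb Z$.*

*Proof.* The pair $\big(\vartheta(x),(\vartheta(x)-\vartheta(x-\epsilon))/\epsilon\big)$ satisfies a system of the form (2) with $F$ entire. Let $x_1=o$, and let $x_2$ be the point over $2\pi i$ reached through the left half-plane. The separatrix satisfies $\vartheta(x_1)=\vartheta(x_2)=\pi$.

The variational equation $w''=(1-2\operatorname{sech}^2x)w$ has the basis $\operatorname{sech}x$ and $\sinh x+x\operatorname{sech}x$. Their values at $(x_1,x_2)$ are $(1,1)$ and $(0,2\pi i)$. So the boundary condition is nondegenerate, and Theorem A applies. ∎

**The set $\mathcal N$ is too small.** Let $\omega=\frac12+\frac i5$, $f=1/(x-\omega)$ and $g=1/(x-\bar\omega)$. The double sum $\epsilon^2\sum_{0\le j<k<N}f(j\epsilon)g(k\epsilon)$ has the expansion
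$$
\mathcal S(g\,\mathcal Sf)(1)=\int_0^1g\,\mathcal Tf+\int_0^1g\,R_0f-(\mathcal Tf)(0)\int_0^1g+\big[\mathcal T(g\,\mathcal Sf)\big]_0^1 .
$$
Cauchy's estimates on the discs of radius $\frac12$ about $0$ and $1$ show that the last three terms have Borel transforms holomorphic in $|p|<\pi$.

The first term is $(\mathcal Th)(0)$, where
$$
h(s)=\int_0^1g(t)f(t+s)\,dt=\frac{c(\omega-s)-c(\bar\omega)}{\omega-s-\bar\omega},\qquad c(w)=\int_0^1\frac{dt}{t-w}.
$$
The function $c$ jumps by $2\pi i$ across $(0,1)$. So the continuation of $h$ to $|s|<\frac12$ has exactly one pole, at $s=\omega-\bar\omega$. As in (1),
$$\partial_p^2\mathcal B(\mathcal Th)(0)=\frac1{4\pi^2}\sum_{n\ne0}n^{-2}h'\big(\tfrac p{2\pi in}\big).$$
The nearest Borel singularities are therefore $\pm2\pi i(\omega-\bar\omega)=\mp4\pi/5$. Every point of the set $\mathcal N$ formed from $\omega$ and $\bar\omega$ has modulus greater than $\pi$.

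**Exponential bounds can fail.** Let $X=\mathbb C$, $F=1/(1-i\epsilon x)$ and $y_0=x$. By Faulhaber's formula, with $B_j$ the Bernoulli numbers, the coefficient of $\epsilon^m$ in $\hat y(1)$ is
$$\sum_{0\le j\le m/2}\frac{i^{m-j}}{m-j+1}\binom{m-j+1}jB_j .$$
This is $O(C^m\lfloor m/2\rfloor!)$, so $\mathcal B\hat y(1)$ is entire. For $m=4n\geq4$ its real part is at most $1-|B_{2n}|$, because $i^{-j}B_j<0$ for even $j\ge2$. Thus $\hat y(1)$ diverges, and $\mathcal B\hat y(1)$ is not of exponential type. No exponential bound can therefore be added to Theorem A without further hypotheses.
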